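\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{\mathbf{R}Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\hh}{\operatorname{H}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\Gdim}{\operatorname{Gdim}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\fpi}{(FP)_{\infty}}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The Auslander-Bridger formula without coherence]{The Auslander-Bridger formula and its failure for non-coherent rings}
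\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Auslander-Bridger formula is proved, over any quasi-local ring, for modules of finite G-dimension whose last nonzero Ext module has a nonzero finitely presented quotient. This condition is also necessary when the maximal ideal is finitely generated. It cannot be replaced by requiring the module to have a resolution by finitely generated free modules: a totally reflexive module with such a resolution is constructed which has depth one over a ring of depth zero.
\end{abstract}

\subjclass[2020]{Primary 13D05, 13D07; Secondary 13C15}
\keywords{Gorenstein dimension, depth, non-coherent ring}

\maketitle

\section{Introduction}

Auslander and Bridger \cite{AB} showed that a nonzero finitely generated module $M$ of finite G-dimension over a Noetherian local ring $R$ satisfies
\begin{equation}\label{ABF}
\depth M+\Gdim_RM=\depth R.
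\end{equation}
As the basis for their theory of coherent Gorenstein rings, Hummel and Marley \cite{HM} extended \eqref{ABF} to finitely presented modules over quasi-local coherent rings. Their most general result \cite[Theorem 4.4]{HM} allows any quasi-local ring, but requires $M$ to have finite \emph{restricted} G-dimension. This means that $M$ has a finite resolution by totally reflexive modules $G$ for which both $G$ and $\Hom_R(G,R)$ are $\fpi$. (A module is $\fpi$ if it has a resolution by finitely generated free modules.) The same two finiteness conditions appear in White's treatment of total reflexivity \cite[Definition 4.1]{Wh}, and we know of no later work which weakens them in \eqref{ABF}. One would like to know how much finiteness the formula needs and, above all, whether it holds for every $\fpi$ module of finite G-dimension.

Our first result shows that one weak condition on one module is enough:

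\begin{thm}\label{thmA}
Let $R$ be a commutative ring and $M$ a nonzero $R$-module of finite G-dimension $g$. Set $L=\Ext^g_R(M,R)$.
\begin{enumerate}
\item For every finitely generated proper ideal $I$,
$$\depth_IM+\Gdim_RM\ge\depth_IR.$$
Equality holds if $L$ maps onto $R/\fa$ for some ideal $\fa\subseteq I$.
\item If $R$ is quasi-local and $L$ has a nonzero finitely presented quotient, then \eqref{ABF} holds.
\item If $R$ is quasi-local with finitely generated maximal ideal, then the converse of (2) is true.
\end{enumerate}
\end{thm}

When $M$ has finite restricted G-dimension, $L$ itself is finitely presented \cite[Lemma 3.15]{HM}. Hence part (2) contains the theorem of Hummel and Marley, and Example \ref{trivext}(3) shows that it covers more modules. Part (1) gives more information even for coherent rings. If $\depth R=\infty$, then \eqref{ABF} says nothing about $\Gdim_RM$, whereas part (1) still computes it from depths (Corollary \ref{max}).

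The proof of Theorem \ref{thmA} is short. Most of the paper goes into showing that the question about $\fpi$ modules has a negative answer, already in G-dimension zero:

\begin{thm}\label{thmB}
Let $k$ be a field and $d\ge g\ge0$ integers. There exist a quasi-local $k$-algebra $R$ with finitely generated maximal ideal and an $\fpi$ module $M$ such that
$$\depth R=d,\qquad \Gdim_RM=g,\qquad \depth M=d-g+1.$$
For $d=0$ one can take $R$ of Krull dimension one.
\end{thm}

In particular, an $\fpi$ module can have G-dimension zero and infinite restricted G-dimension. Easier examples show that \eqref{ABF} can fail for a cyclic module over a coherent ring, and that ``finitely presented'' cannot be weakened to ``finitely generated'' in Theorem \ref{thmA}(2). For finitely presented modules the two sides of \eqref{ABF} can be arbitrarily far apart. We do not know whether they can differ by more than one for $\fpi$ modules.

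The proof of Theorem \ref{thmA} adapts the computation of the depth of a derived Hom complex which is standard over Noetherian rings; see \cite[Chapter 2]{Ch} and \cite{FI}. For Theorem \ref{thmB} we adjoin solutions of linear equations to a ring one at a time, as in Hochster's method of modifications \cite{Ho2}. The complex we obtain was suggested by the acyclic complexes of Jorgensen and \c Sega \cite{JS} over Artinian rings with radical cube zero. Related inequalities for the depth of tensor products over Noetherian rings are studied in \cite{KLS}.

Section two collects the facts about depth and G-dimension that we use, and section three proves Theorem \ref{thmA}. In section four we construct an exact complex over a ring with radical cube zero, from which Theorem \ref{thmB} is deduced in section five. Section six contains the remaining examples.

\section{Preliminaries}

Rings are commutative, except for the algebra $U$ of section four. A quasi-local ring has a unique maximal ideal and need not be Noetherian. Complexes are graded homologically, with $\hh^i=\hh_{-i}$, and $(-)^*$ denotes $\Hom_R(-,R)$.

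Let $\mathbf x$ be a finite sequence generating an ideal $I$, and let $N$ be an $R$-module. We write $\mathbf K(\mathbf x;N)$ for the Koszul complex and $\hh^i(\mathbf x;N)$ for the Koszul cohomology, which is annihilated by $I$. Set
$$\depth_IN=\inf\{i\mid \hh^i(\mathbf x;N)\neq0\}.$$
If $R$ is quasi-local, $\depth N$ is the supremum of $\depth_IN$ over the finitely generated proper ideals $I$. This is the depth of Hochster \cite{Ho1} and Northcott \cite{No} used in \cite{HM}; see \cite[Proposition 2.7]{HM}. The number $\depth_IN$ is nondecreasing in $I$, depends only on $\sqrt I$, and drops by one when $N$ is divided by an $N$-regular element of $I$.

\begin{defn}
A finitely generated module $G$ is \emph{totally reflexive} if the natural map $G\to G^{**}$ is bijective and $\Ext^i_R(G,R)=0=\Ext^i_R(G^*,R)$ for $i>0$. These modules form the class $\G(R)$. A \emph{G-resolution} is a resolution by modules in $\G(R)$, and $\Gdim_RM$ is the least length of a G-resolution of $M$.
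\end{defn}

These are the definitions of \cite[Section 3]{HM}. They impose no finiteness condition on $G^*$. We recall the proof of the next lemma (cf.\ \cite[Corollary 3.6]{HM}) to make clear that it needs none.

\begin{lemma}\label{top}
Let $\mathbf G$ be a G-resolution of a nonzero module $M$, of finite length $g=\Gdim_RM$. Then $\Ext^i_R(M,R)\cong\hh^i(\mathbf G^*)$ for all $i$, and $\Ext^g_R(M,R)\ne0$.
\end{lemma}

\begin{proof}
The isomorphisms hold because $\Ext^i_R(G_j,R)=0$ for $i>0$. If $g=0$, then $M^*\neq0$ since $M$ is reflexive. Suppose $g>0$ and $\Ext^g_R(M,R)=0$, and put $N=G_{g-1}/G_g$. Then $\Ext^i_R(N,R)=0$ for $i>0$, and $0\to N^*\to G_{g-1}^*\to G_g^*\to0$ is exact. Dualizing again shows that $N$ is reflexive and that $\Ext^i_R(N^*,R)=0$ for $i>0$. Thus $N\in\G(R)$, and $M$ has a shorter G-resolution, a contradiction.
\end{proof}

\begin{lemma}\label{free}
Let $\mathbf P$ be a complex of free modules.
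\begin{enumerate}
\item The functors $\mathbf P\otimes_R-$ and $\Hom_R(\mathbf P,-)$ preserve quasi-isomorphisms between bounded complexes.
\item If $\mathbf P$ is exact, it is homotopy equivalent to every exact complex of free modules which agrees with it in degrees $\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both functors take short exact sequences of modules to short exact sequences of complexes. By induction on length they take bounded exact complexes to exact complexes, which gives (1). In (2), the parts in positive degrees are two free resolutions of the same module.
\end{proof}

Suppose $M$ has a resolution $\mathbf F$ by finitely generated free modules and $\Ext^i_R(M,R)=0$ for $i>0$. A \emph{test complex} for $M$ is an exact complex $\mathbf P$ of free modules with $\mathbf P_{\le0}=\mathbf F^*$. One is obtained by splicing $\mathbf F^*$ with any free resolution of $M^*$.

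\begin{lemma}\label{test}
In this situation, $M\in\G(R)$ if and only if $\Hom_R(\mathbf P,R)$ is exact.
\end{lemma}

\begin{proof}
The complex is $\cdots\to F_1\to F_0\to P_1^*\to P_2^*\to\cdots$. Its homology modules at $F_0$ and $P_1^*$ are the kernel and cokernel of $M\to M^{**}$. At $P_{i+1}^*$ with $i>0$ the homology is $\Ext^i_R(M^*,R)$, and elsewhere it is zero.
\end{proof}

Let $k$ be a field, $\Lambda=k[[x]]$ and $Q=k((x))$. A $\Lambda$-module $N$ is \emph{derived complete} if $\Hom_\Lambda(Q,N)=0=\Ext^1_\Lambda(Q,N)$. The following facts are well known.

\begin{lemma}\label{complete}
Every $x$-adically complete $\Lambda$-module is derived complete. The derived complete modules are closed under products, kernels, cokernels and extensions. A derived complete module on which $x$ acts bijectively is zero.
\end{lemma}

\begin{proof}
As $\Ext^i_\Lambda(Q,-)=0$ for $i>1$, the image of a map of derived complete modules is derived complete, and the closure properties follow. Modules killed by a power of $x$ are derived complete, and a complete module $N$ is the kernel of an endomorphism of $\prod_nN/x^nN$. If $x$ acts bijectively on $N$, then $N\cong\Hom_\Lambda(Q,N)$.
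\end{proof}

\section{The Auslander-Bridger formula for Gorenstein dimension}

We work with Koszul cohomology in place of regular elements, so that no ring extension is needed.

\begin{prop}\label{duality}
Let $M$ be a nonzero $R$-module of finite G-dimension $g$. Let $\mathbf x$ be a finite sequence generating a proper ideal $I$, and put $d=\depth_IR$. Then $\hh^i(\mathbf x;M)=0$ for $i<d-g$, and
$$\hh^{d-g}(\mathbf x;M)\cong\Hom_R\bigl(\Ext^g_R(M,R),\,\hh^d(\mathbf x;R)\bigr).$$
\end{prop}

\begin{proof}
Note that $d$ is finite, since the last Koszul cohomology module of $R$ is $R/I$. Let $\mathbf G$ be a G-resolution of $M$ of length $g$. Each $G_j$ is reflexive and $\Ext^i_R(G_j^*,R)=0$ for $i>0$, so in the derived category
$$M\simeq\mathbf G\cong\Hom_R(\mathbf G^*,R)\simeq\RHom_R(\mathbf G^*,R).$$
With $\mathbf K=\mathbf K(\mathbf x;R)$, adjointness gives $\Hom_R(\mathbf K,M)\simeq\RHom_R(\mathbf G^*,\mathbf K^*)$. Choose a projective resolution of $\mathbf G^*$ in cohomological degrees $\le g$ and an injective resolution of $\mathbf K^*$ in cohomological degrees $\ge d$. The Hom complex between them is zero in cohomological degrees below $d-g$, and its cocycles of degree $d-g$ form $\Hom_R(\hh^g(\mathbf G^*),\hh^d(\mathbf K^*))$. Now apply Lemma \ref{top}.
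\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
(1) In the notation of Proposition \ref{duality}, put $Z=\hh^d(\mathbf x;R)$. This is a nonzero module killed by $I$. We have $\depth_IM\ge d-g$, with equality if and only if $\Hom_R(L,Z)\neq0$. If $L$ maps onto $R/\fa$ with $\fa\subseteq I$, then $\Hom_R(L,Z)$ contains $\Hom_R(R/\fa,Z)=Z$.

(2) Let $L'$ be a nonzero finitely presented quotient of $L$, and let $\fa$ be generated by the entries of a minimal presentation matrix of $L'$. Then $\fa$ is a finitely generated proper ideal and $L'/\fa L'$ is a nonzero free $R/\fa$-module. So equality holds in (1) for every finitely generated proper ideal $I\supseteq\fa$. Take the supremum over these ideals.

(3) Take $I$ to be the maximal ideal $\m$. If \eqref{ABF} holds, then $\Hom_R(L,Z)\ne0$. Since $\m Z=0$, we get $L\neq\m L$. Thus $L$ maps onto the finitely presented module $R/\m$.
\end{proof}

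The proof gives a version of the formula in which all terms are finite:

\begin{cor}\label{max}
Let $R$ be quasi-local and $M$ as in Theorem \ref{thmA}(2). Then
$$\Gdim_RM=\max_I\,\{\depth_IR-\depth_IM\},$$
where $I$ runs over the finitely generated proper ideals, and the maximum is attained for all sufficiently large $I$. This applies to every nonzero finitely presented module of finite G-dimension over a quasi-local coherent ring.
\end{cor}

\begin{proof}
The first assertion was shown in parts (1) and (2) above. In the coherent case $L$ is finitely presented, being a cohomology module of a complex of finitely generated free modules.
\end{proof}

\section{An exact complex over a ring with radical cube zero}

Fix a field $k$. In this section and the next, unadorned tensor products are over $k$. We shall construct a $k$-algebra $S$, a map of $S$-modules $C\to S$, and a complex $\mathbf T$ of finitely generated free $S$-modules such that $\mathbf T$ and $\Hom_S(\mathbf T,C)$ are exact. We also need to control the tensor product of $\mathbf T$ with the cone of $C\to S$. This is done by prescribing a module over the noncommutative algebra
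$$U=k\langle\delta_1,\delta_2,u_1,u_2\rangle/(\rho),\qquad\rho=u_1\delta_1+u_2\delta_2-\delta_1u_1-\delta_2u_2,$$
graded by $\deg\delta_s=-1$ and $\deg u_s=-2$. The index $s$ always runs over $\{1,2\}$. Since the word $u_1\delta_1$ does not overlap itself, the words not containing it form a basis of $U$, by the diamond lemma \cite{Be}. In particular, left multiplication by $\delta_1$ and right multiplication by $\delta_2$ are injective.

For a graded left $U$-module $N$, let $\mathbf D(N)$ be the direct sum over $i\in\mathbb Z$ of the complexes
$$0\to N_i\xrightarrow{\ \alpha\ }N_{i-1}^2\oplus N_{i-2}^2\xrightarrow{\ \beta\ }N_{i-3}\to0,$$
placed in homological degrees $i$, $i-1$, $i-2$, where
$$\alpha(w)=(\delta_1w,\delta_2w,u_1w,u_2w),\qquad\beta(p_1,p_2,q_1,q_2)=\textstyle\sum_s(u_sp_s-\delta_sq_s).$$

\begin{lemma}\label{DY}
Let $Y=U/U\delta_2$. The homology of $\mathbf D(Y)$ is concentrated in degree $1$ and has dimension $2$.
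\end{lemma}

\begin{proof}
For $N=U$ the map $\alpha$ is injective. Moreover, $\alpha$ and $\beta$ form the presentation of $k$ as a right $U$-module given by the generators and the relation of $U$. So the only homology of $\mathbf D(U)$ is $U_0=k$, in degree $1$. The module $U\delta_2$ is free on a generator of degree $-1$, so the only homology of $\mathbf D(U\delta_2)$ is $k$, in degree $0$. Now use the exact sequence $0\to\mathbf D(U\delta_2)\to\mathbf D(U)\to\mathbf D(Y)\to0$.
\end{proof}

Enlarge $Y$ by adding one basis element $e_i$ in each degree $i\ge1$. Set $\delta_1e_{i+1}=e_i$ for $i\ge1$ and $u_2e_2=1\in Y$, and let all other products of a generator of $U$ with an $e_i$ be zero. Since $\delta_2\cdot1=0$ in $Y$, the element $\rho$ kills every $e_i$, so this defines a graded $U$-module. Let $W$ be the direct sum of two copies of it, and put $b_i=\dim_kW_i$. Then $2\le b_i<\infty$ for all $i$, the submodule $W_{\le0}$ is $Y^2$, and
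\begin{equation}\label{nogen}
W=\textstyle\sum_s(\delta_sW+u_sW).
\end{equation}
The operators $\delta_1,\delta_2$ on $W$ are linearly independent, as one sees by applying them to $1$ and $\delta_1$ in $Y$. Fix a basis of each $W_i$, and write $\delta_s$ and $u_s$ also for the matrices of these operators in the relevant degree.

\begin{defn}\label{adm}
Consider a commutative graded $k$-algebra $A=k\oplus A_1\oplus A_2\oplus k\sigma$, where $\sigma\neq0$ has degree $3$, together with elements $\eps_1,\eps_2\in A_2$ and $b_{i-1}\times b_i$ matrices $a_i$ over $A_1$ for $i\in\mathbb Z$. Define linear forms $\lambda_s$ on $A_1$ by $\eps_sv=\lambda_s(v)\sigma$, and put
$$E=k\eps_1+k\eps_2,\qquad C_1=\ker\lambda_1\cap\ker\lambda_2.$$
We call $A$ \emph{admissible} if the following hold, where rows and columns have the appropriate lengths.
\begin{enumerate}
\item The entries of all the $a_i$ together are linearly independent, and for all $i$ we have $\lambda_s(a_i)=\delta_s$ and $a_{i-1}a_i=\sum_s\eps_su_s$.
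\item If $v$ is a column over $A_1$ and $a_iv$ has entries in $E$, then $v=a_{i+1}c$ for a column $c$ over $k$.
\item If $y$ is a row over $C_1$ and $ya_i=0$, then $y=0$.
\item For each $i$, every row over $k\sigma$ is $wa_i$ for some row $w$ over $A_2$.
\end{enumerate}
We call $A$ \emph{saturated} if in addition, for all $i$:
\begin{enumerate}
\setcounter{enumi}{4}
\item Every column over $A_2$ is congruent modulo $E$ to $a_iv$ for some column $v$ over $A_1$.
\item Every row $w$ over $A_2$ with $wa_{i+1}=0$ is $ya_i$ for some row $y$ over $C_1$.
\end{enumerate}
\end{defn}

Condition (1) makes $\lambda_1,\lambda_2$ linearly independent. Hence $\eps_1,\eps_2$ are linearly independent, and the pairing $A_1/C_1\times E\to k\sigma$ is perfect.

\begin{lemma}\label{start}
An admissible algebra exists.
\end{lemma}

\begin{proof}
Form a quiver with $b_i$ vertices on level $i$, for each $i\in\mathbb Z$, and with one arrow $[pq]$ from each vertex $p$ on level $i-1$ to each vertex $q$ on level $i$. Let $V$ be the vector space with the arrows as basis, and let $a_i$ be the matrix of arrows ending on level $i$. Define $\lambda_s$ on $V$ by $\lambda_s(a_i)=\delta_s$. For $p$ on level $i-2$ and $q$ on level $i$, let $f_{pq}=\sum_l[pl][lq]\in\Sym^2V$, and let $u_s(p,q)$ be the corresponding entry of $u_s$. We claim that there is a linear form $\varphi$ on $\Sym^3V$ such that
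\begin{equation}\label{phi}
\varphi(f_{pq}v)=\textstyle\sum_su_s(p,q)\lambda_s(v)\quad\text{for all $p,q$ and all arrows $v$.}
\end{equation}

Consider first the equations in which $v$ ends at $p$ or starts at $q$. They involve only monomials which are paths of length three. The paths $[p'l][lm][mq']$ with given ends $p',q'$ form a rectangular array indexed by $(l,m)$, and the equations prescribe the sum of the values of $\varphi$ along each row and each column. The prescribed row sums add up to the $(p',q')$ entry of $\sum_s\delta_su_s$, and the column sums add up to that of $\sum_su_s\delta_s$. These agree because $\rho W=0$, so the equations can be solved.

For any other equation, choose a vertex $l$ on the middle level which is not an endpoint of $v$; this is possible as $b_{i-1}\ge2$. The monomial $[pl][lq]v$ contains just one path of length two, so it occurs in no other equation. Let $\varphi$ be zero on all monomials other than these and the paths of length three. Each remaining equation is then solved by choosing the value of $\varphi$ on its own monomial. This proves the claim.

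Now put $A_1=V$ and
$$A_2=\frac{\Sym^2V\oplus k\eps_1\oplus k\eps_2}{\operatorname{span}\{f_{pq}-\sum_su_s(p,q)\eps_s\}}\ \oplus\ \Hom_k(V,k).$$
Define $A_2\times A_1\to k\sigma$ by $\varphi$ on $\Sym^2V$, by $\lambda_s$ on $\eps_s$, and by evaluation on $\Hom_k(V,k)$. This is well defined by \eqref{phi}, and it makes $A$ a commutative algebra satisfying (1). The summand $\Hom_k(V,k)$ gives (4).

Let $v=(v_l)$ be as in (2). For every vertex $p$ on level $i-1$, the quadric $\sum_l[pl]v_l$ is a linear combination of the $f$'s, so all its monomials are paths. Suppose an arrow $t$ occurs in $v_l$, and choose $p$ not an endpoint of $t$. Then $[pl]t$ occurs in this quadric, so it is a path, and $t$ must start at $l$. Thus $v_l=\sum_qc_{lq}[lq]$ with $c_{lq}\in k$. Since $\sum_{l,q}c_{lq}[pl][lq]$ is a linear combination of the $f$'s, the scalar $c_{lq}$ does not depend on $l$. This proves (2).

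Let $y$ be as in (3). The same argument with the arrows reversed gives $y=ca_{i-1}$ for a row $c$ over $k$, which we view as a linear form on $W_{i-2}$. As $y$ has entries in $C_1$, we have $c\delta_s=0$. As $0=ya_i=\sum_s\eps_scu_s$, we have $cu_s=0$. Hence $c=0$ by \eqref{nogen}.
\end{proof}

\begin{lemma}\label{adjoin}
Let $A$ be admissible, and suppose that an instance of (5) or (6) has no solution in $A$. Then it has a solution in an admissible algebra $A'\supseteq A$ with the same $\sigma$, $\eps_s$ and $a_i$.
\end{lemma}

\begin{proof}
We first put both cases in a common form. We find a matrix $a$, of size $m\times n$ say, a column $w\in A_2^m$, and a linear map $\psi$ from the rows in $A_2^n$ to $k\sigma$, such that
\begin{equation}\label{psi}
\psi(ya)=yw\quad\text{for every row }y\in A_1^m.
\end{equation}

For an instance of (5) given by a column $w_0$, take $a=a_i$. By (3) there is a map $\psi$ with $\psi(ya)=yw_0$ for all $y\in C_1^m$. The map $y\mapsto\psi(ya)-yw_0$ on $A_1^m$ vanishes on $C_1^m$, so it is $y\mapsto yh$ for some column $h\in E^m$. Put $w=w_0+h$.

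For an instance of (6), take $a=a_i^{\mathsf T}$ and let $w$ be the transpose of the given row. If $y\in A_1^m$ and $ya\in E^n$, then $y^{\mathsf T}=a_{i+1}c$ by (2), so $yw=0$. We can therefore choose $\psi$ satisfying \eqref{psi} and vanishing on $E^n$.

Write $\psi(\omega)=\sum_l\psi_l(\omega_l)$. The entries of $a$ are linearly independent, so there are linear maps $\chi_l\colon A_1\to k\sigma$ with $\chi_l(a_{pl})=\psi_l(w_p)$ for all $p$. Let $X$ be a column of $n$ indeterminates of degree one. Define $\pi\colon A[X]_3\to k\sigma$ by
$$\pi(\sigma)=\sigma,\qquad\pi(\omega X_l)=\psi_l(\omega),\qquad\pi(vX_l^2)=\chi_l(v)$$
for $\omega\in A_2$ and $v\in A_1$, with $\pi=0$ on $A_1X_jX_l$ for $j\ne l$ and on the cubic forms in $X$. Then $\pi$ kills the product of an entry of $aX-w$ with any element of $A_1$, by \eqref{psi}. It also kills the product with any $X_l$, by the choice of $\chi_l$.

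Let $A'$ be the quotient of $A[X]$ by the entries of $aX-w$, the kernel of $\pi$, and all elements of degree at least four. Then $A'_3=k\sigma$. The map $A_2\to A'_2$ is injective because the rows of $a$ are linearly independent over $k$. So $A\subseteq A'$, and (1) and (4) persist. The column $X$ solves the given instance. In the case of (6), its entries lie in $C_1'$ because $\psi(E^n)=0$.

It remains to verify (2) and (3) in $A'$. Let $a'$ be some $a_j$ or $a_j^{\mathsf T}$, and suppose that $a'v'=h'$, where $v'$ is a column over $A'_1$ and $h'$ is a column over $E$. Write $v'=v+\Gamma X$ with $v$ over $A_1$ and $\Gamma$ a matrix over $k$. In $A[X]$ we have $a'v'-h'=\Gamma'(aX-w)$ for a matrix $\Gamma'$ over $k$. That is,
$$a'\Gamma=\Gamma'a\qquad\text{and}\qquad a'v-h'=-\Gamma'w.$$

We compare coefficients in the first equation, using (1). If $a'$ and $a$ have no entries in common, then $\Gamma=0$ and $\Gamma'=0$. If $a'=a^{\mathsf T}$, the $(j,l)$ entries of the two sides involve only columns $j$ and $l$ of $a$, respectively. Taking $j\ne l$, which is possible as $n\ge2$, we again get $\Gamma=0$ and $\Gamma'=0$. If $a'=a$, then $\Gamma$ and $\Gamma'$ are both $\nu$ times an identity matrix, for some $\nu\in k$.

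Suppose $\nu\ne0$. Then $a(-v/\nu)=w-h'/\nu$. In the case of (5), this solves the given instance in $A$, contrary to assumption. In the case of (6), we have $a'=a_i^{\mathsf T}$, so the condition being verified is (3). Thus $h'=0$ and $v'$ has entries in $C'_1$. Then $v$ has entries in $C_1$, and again the instance is solved in $A$.

Hence $v'=v$ always has entries in $A_1$, and (2) and (3) for $A'$ follow from the same conditions for $A$.
\end{proof}

The union of a chain of admissible algebras is admissible. By Lemma \ref{adjoin} and transfinite induction, any admissible algebra is contained in one where all of its instances of (5) and (6) are solved. Repeating this countably many times, starting from Lemma \ref{start}, we obtain a saturated algebra. We fix one, call it $A$, and put
$$J=E\oplus k\sigma,\qquad C=(0:_AJ)=C_1\oplus A_2\oplus k\sigma,\qquad S=A/J.$$
Here $J$ is an ideal contained in $C$, and $C$ is an $S$-module. Let $\mathbf B$ be the complex $0\to C\to S\to0$, in degrees $1$ and $0$, given by the natural map. Its homology modules are $\hh_1(\mathbf B)=J$ and $\hh_0(\mathbf B)=A/C$, both of dimension $3$. Let $\mathbf T$ be the complex of $S$-modules with $T_i=W_i\otimes S$ and differentials $a_i$.

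\begin{prop}\label{T}
The complexes $\mathbf T$ and $\Hom_S(\mathbf T,C)$ are exact. The homology of $\mathbf T_{\le0}\otimes_S\mathbf B$ is concentrated in degree $1$ and has dimension $4$.
\end{prop}

\begin{proof}
Exactness can be checked on columns and rows with homogeneous entries. For $\mathbf T$, entries of degree $0$, $1$ and $2$ are handled by (1), (2) and (5), respectively. For $\Hom_S(\mathbf T,C)$, entries of degree $1$, $2$ and $3$ are handled by (3), (6) and (4).

Put $N=W_{\le0}$, and write $a$ for any of the matrices $a_j$. The complex $\mathbf T_{\le0}\otimes_S\mathbf B$ is isomorphic to the direct sum over $i$ of the complexes
\begin{multline*}
N_i\oplus(N_{i-1}\otimes C_1)\longrightarrow(N_{i-1}\otimes A_1)\oplus(N_{i-2}\otimes A_2)\\
\longrightarrow(N_{i-2}\otimes A_2/E)\oplus(N_{i-3}\otimes k\sigma),
\end{multline*}
in degrees $i$, $i-1$, $i-2$. The maps are $(w,c)\mapsto(aw+c,-ac)$ and $(v,\omega)\mapsto(av+\omega,-a\omega)$.

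Replace the middle term by the space of pairs $(v,\omega)$ for which $h=av+\omega$ lies in $N_{i-2}\otimes E$, and replace the last term by $N_{i-3}\otimes k\sigma$. This gives a subcomplex with exact quotient. Next divide by the exact subcomplex consisting of $N_{i-1}\otimes C_1$ and its image. The middle term now has coordinates $(\lambda_1(v),\lambda_2(v),q_1,q_2)$, where $h=\sum_sq_s\eps_s$. By (1), the first map sends $w$ to $(\delta_1w,\delta_2w,u_1w,u_2w)$, and the second is given by
$$-a\omega=aav-ah=\textstyle\sum_s\bigl(u_s\lambda_s(v)-\delta_sq_s\bigr)\sigma.$$
Thus $\mathbf T_{\le0}\otimes_S\mathbf B$ has the same homology as $\mathbf D(N)=\mathbf D(Y)^2$, and Lemma \ref{DY} applies.
\end{proof}

\section{Failure of the formula for $\fpi$ modules}

Keep the notation of section four, and let $\Lambda=k[[x]]$ and $Q=k((x))$. The sum $A\otimes\Lambda+C\otimes Q$ is a subring of $A\otimes Q$. Since $JC=0$, it contains $J\otimes\Lambda$ as an ideal. Define
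$$R=\frac{A\otimes\Lambda+C\otimes Q}{J\otimes\Lambda}.$$
This is an algebra over $S\otimes\Lambda$, and $R[1/x]=S\otimes Q$. The ideal $C\otimes Q$ of the numerator is an $R$-module, and there is an exact sequence of $R$-modules
\begin{equation}\label{four}
0\to J\otimes\Lambda\to C\otimes Q\to R\to(A/C)\otimes\Lambda\to0.
\end{equation}
Write $\mathbf K=\mathbf K(x;R)$ and $(-)^\vee=\Hom_k(-,k)$.

\begin{lemma}\label{ring}
The ring $R$ is quasi-local of Krull dimension one and depth zero. Its maximal ideal is finitely generated and is the radical of $xR$. There are quasi-isomorphisms $\mathbf B\to\mathbf K$ over $S$ and $\mathbf K\to\mathbf K(x;R^\vee)$ over $R$.
\end{lemma}

\begin{proof}
The elements of positive degree, for the grading coming from $A$, form a nilpotent ideal of $R$ with quotient $\Lambda$. Also
$$R/xR=A/C\qquad\text{and}\qquad(0:_Rx)=Jx^{-1}\cong J.$$
The first two sentences follow.

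Define $\mathbf B\to\mathbf K$ by $c\mapsto cx^{-1}$ in degree $1$ and by the inclusion $S\subseteq R$ in degree $0$. The displayed equalities show that this is a quasi-isomorphism.

The coefficient of $\sigma x^{-1}$ is a well-defined linear form $\tau$ on $R$. The map $r\mapsto\tau(r\,\cdot\,)$ from $R$ to $R^\vee$ is $R$-linear. On Koszul homology it induces maps $(0:_Rx)\to(R/xR)^\vee$ and $R/xR\to(0:_Rx)^\vee$. Both come from the pairing $A/C\times J\to k$ given by the coefficient of $\sigma$ in the product, and this pairing is perfect.
\end{proof}

Let $\mathbf F=\Hom_S(\mathbf T_{\le0},R)$. This is a complex of finitely generated free $R$-modules in nonnegative degrees, with $\mathbf F^*=\mathbf T_{\le0}\otimes_SR$.

\begin{thm}\label{main}
The complex $\mathbf F$ is a resolution of $M=\hh_0(\mathbf F)$. The module $M$ is totally reflexive, and $\depth M=1$.
\end{thm}

\begin{proof}
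We use Lemma \ref{free}(1) without further mention. By Proposition \ref{T} and Lemma \ref{ring}, the homology of $\mathbf F^*\otimes_R\mathbf K$ is nonzero and concentrated in degree $1$. Hence $x$ acts bijectively on $\hh_i(\mathbf F^*)$ for $i<0$. Since $\mathbf T$ is exact,
\begin{equation}\label{dualexact}
\hh_i(\mathbf F^*)=\hh_i(\mathbf F^*)[1/x]=\hh_i(\mathbf T_{\le0})\otimes Q=0\quad\text{for }i<0.
\end{equation}

Lemma \ref{ring} and adjointness give
$$\hh_i(\mathbf F\otimes_R\mathbf K)\cong\hh_i\bigl(\Hom_R(\mathbf F^*,\mathbf K(x;R^\vee))\bigr)\cong\hh_{1-i}(\mathbf F^*\otimes_R\mathbf K)^\vee.$$
So the homology of $\mathbf F\otimes_R\mathbf K$ is nonzero and concentrated in degree $0$. It follows that $M\neq0$, that $x$ is $M$-regular, and that $x$ acts bijectively on $\hh_i(\mathbf F)$ for $i>0$. As the maximal ideal is the radical of $xR$, we get $\depth M=1$.

Now $\Hom_S(\mathbf T_{\le0},\mathbf B)$ is quasi-isomorphic to $\mathbf F\otimes_R\mathbf K$, so it is exact in positive degrees. The same holds for $\Hom_S(\mathbf T_{\le0},C)$, by Proposition \ref{T}. Since $\mathbf B$ is the cone of $C\to S$, the complex $\Hom_S(\mathbf T_{\le0},S)$ is exact in positive degrees too. Therefore
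$$\hh_i(\mathbf F)=\hh_i(\mathbf F)[1/x]=\hh_i(\Hom_S(\mathbf T_{\le0},S))\otimes Q=0\quad\text{for }i>0.$$
Thus $\mathbf F$ resolves $M$, and \eqref{dualexact} says that $\Ext^i_R(M,R)=0$ for $i>0$.

Let $\mathbf P$ be a test complex for $M$ with $\mathbf P_{\le0}=\mathbf F^*$. By Lemmas \ref{test} and \ref{complete}, it suffices to show that $x$ acts bijectively on the homology modules of $\Hom_R(\mathbf P,R)$ and that these modules are derived complete.

The module $R^\vee$ is injective and $\mathbf P$ is exact, so $\Hom_R(\mathbf P,\mathbf K(x;R^\vee))$ is exact. By Lemma \ref{ring}, so is $\Hom_R(\mathbf P,\mathbf K)$, which is the cone of multiplication by $x$ on $\Hom_R(\mathbf P,R)$. This proves the first point.

For the second, $\mathbf P[1/x]$ and $\mathbf T\otimes Q$ are exact complexes of free $S\otimes Q$-modules which agree in degrees $\le0$. By Lemma \ref{free}(2), the complex
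$$\Hom_R(\mathbf P,C\otimes Q)=\Hom_{S\otimes Q}(\mathbf P[1/x],C\otimes Q)$$
is homotopy equivalent to $\Hom_S(\mathbf T,C)\otimes Q$, which is exact by Proposition \ref{T}. Since $J$ and $A/C$ are finite dimensional, the terms of $\Hom_R(\mathbf P,J\otimes\Lambda)$ and $\Hom_R(\mathbf P,(A/C)\otimes\Lambda)$ are products of copies of $\Lambda$. Their homology modules are therefore derived complete. Split \eqref{four} into two short exact sequences and apply $\Hom_R(\mathbf P,-)$. The long exact sequences and Lemma \ref{complete} show that the homology modules of $\Hom_R(\mathbf P,R)$ are derived complete.
\end{proof}

The proof also shows that $xM^*=M^*$, in agreement with Theorem \ref{thmA}(3). To reach the other values of $d$ and $g$ we adjoin power series variables.

\begin{lemma}\label{series}
Let $R$ be any $k$-algebra and $M$ an $\fpi$ module in $\G(R)$. Then $M[[y]]$ is an $\fpi$ module in $\G(R[[y]])$, and its dual is $M^*[[y]]$.
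\end{lemma}

\begin{proof}
Put $R'=R[[y]]$, and let $\mathbf F$ be a resolution of $M$ by finitely generated free modules. Then $\mathbf F[[y]]$ is such a resolution of $M[[y]]$ over $R'$. Its dual is $\mathbf F^*[[y]]$, whose only homology is $M^*[[y]]$. Let $\mathbf P$ be a corresponding test complex. As $y$ is regular on $R'$, the complex $\mathbf P/y\mathbf P$ is exact, so it is a test complex for $M$. Hence $\Hom_{R'}(\mathbf P,R'/yR')$ is exact, and $y$ acts bijectively on the homology of $\Hom_{R'}(\mathbf P,R')$. This homology is derived complete over $k[[y]]$, so it is zero. Apply Lemma \ref{test}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $R$ and $M$ be as in Theorem \ref{main}; they settle the case $d=0$. In general put $R'=R[[y_1,\dots,y_d]]$ and $G=M[[y_1,\dots,y_d]]$. The ring $R'$ is quasi-local of depth $d$, and its maximal ideal is finitely generated. By Lemma \ref{series}, $G$ is an $\fpi$ module in $\G(R')$, and it has depth $d+1$.

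Let $M'=G/(y_1,\dots,y_g)G$. It has depth $d-g+1$, and it is $\fpi$ by \cite[Lemma 2.3]{HM}. The complex $\mathbf K(y_1,\dots,y_g;G)$ is a G-resolution of $M'$ of length $g$, and
$$\Ext^g_{R'}(M',R')\cong G^*/(y_1,\dots,y_g)G^*\ne0.$$
Hence $\Gdim_{R'}M'=g$.
\end{proof}

\section{Further examples}

If $M$ need not be $\fpi$, the formula already fails over self-injective trivial extensions of the kind considered by Osofsky \cite{Os}.

\begin{example}\label{trivext}
Let $\Lambda=k[[t_1,\dots,t_n]]$ with $n\ge1$, let $E$ be the injective hull of its residue field, and let $R=\Lambda\ltimes E$. Then $R$ is quasi-local of depth zero, and every finitely generated $R$-module lies in $\G(R)$. Moreover:
\begin{enumerate}
\item The finitely presented module $R/t_1R$ has depth $n-1$.
\item If $n=1$, then $R$ is coherent, and the cyclic module $R/E$ has depth one.
\item If $n=3$ and $\fa=(t_1,t_2)R$, then $M=R/(0:_R\fa)$ is not finitely presented, but $M^*$ is.
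\end{enumerate}
\end{example}

\begin{proof}
The socle of $E$ gives $\depth R=0$. By Matlis duality, $R\cong\Hom_\Lambda(R,E)$ as $R$-modules. So $R$ is self-injective and $(-)^*\cong\Hom_\Lambda(-,E)$. A finitely generated $R$-module is a quotient of some $(\Lambda\oplus E)^r$, so it is Matlis reflexive over $\Lambda$. It therefore lies in $\G(R)$.

For (1), note that $t_1E=E$, so $R/t_1R=\Lambda/t_1\Lambda$.

In (2), the principal ideals are the ideals $t_1^jR$ and $(0:_Et_1^j)$ for $j\ge0$. They form a chain, and the two ideals with the same $j$ are each other's annihilators. Hence $R$ is coherent. Also $R/E=\Lambda$.

In (3), the ideal $(0:_R\fa)=(0:_E(t_1,t_2))$ is the injective hull of $k$ over $k[[t_3]]$, which is not finitely generated. Since $R/\fa$ is reflexive, $M^*\cong(0:_R(0:_R\fa))=\fa$. The first Koszul homology of $t_1,t_2$ vanishes on $\Lambda$ and, by Matlis duality, on $E$. Hence $\fa$ is finitely presented.
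\end{proof}

By part (2), the statement of \cite[Theorem 1.1]{HM} must be read with the hypothesis that $M$ is finitely presented, which is included where it is proved \cite[Corollary 4.5]{HM}. The module in part (3) is covered by Theorem \ref{thmA}(2) but not by \cite[Theorem 4.4]{HM}.

Finally, we show that finite generation of $\Ext^g_R(M,R)$ is not sufficient for \eqref{ABF}.

\begin{example}\label{fibre}
Let $V$ be the valuation ring of Hahn series in $t$ over $k$ with nonnegative rational exponents. Let $I$ be the ideal of elements of value greater than $\sqrt2$, and put $A=V/I$ and $R=A\times_kA$. Then $R$ is quasi-local of Krull dimension zero, so $\depth R=\depth k=0$. However, $\Gdim_Rk=1$ and $\Ext^1_R(k,R)\cong k$.
\end{example}

\begin{proof}
Write the maximal ideal of $R$ as $\m_1\oplus\m_2$, where $\m_1$ and $\m_2$ come from the two factors. It consists of nilpotent elements. Put $t_j=t^{1/2^j}$ for $j\ge0$, and let $P=\bigcup_jt_jV$ be the maximal ideal of $V$. Since $PI=I$, we have $\m_1\cong P/I=P\otimes_VA$. Thus $\m_1$ is the direct limit of $R\to R\to\cdots$, where the $j$th map is multiplication by $(t_{j+1},0)$. Here we use that these maps kill $\m_2$ and that $R/\m_2=A$.

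It follows that $\Ext^i_R(\m_1,R)$ vanishes for $i>1$, and that for $i=0,1$ it is $\varprojlim^i$ of the corresponding tower of copies of $R$. The transition maps are zero on $\m_2$, so this tower may be replaced by $\{t_j^{-1}V/t_j^{-1}I\}$. We have $\bigcap_jt_j^{-1}V=V$ and, as $\sqrt2$ is irrational, $\bigcap_jt_j^{-1}I=I$. The ring $V$ is maximal, that is, linearly compact (see \cite[Chapter II]{FS}). So $\varprojlim^1$ vanishes on both descending chains $\{t_j^{-1}V\}$ and $\{t_j^{-1}I\}$.

Consequently $\Ext^i_R(\m_1,R)=0$ for $i>0$, and the restriction map $R\to\m_1^*$ is surjective with kernel $\m_2$. The same holds with the indices exchanged. Hence $R/\m_1$ and $R/\m_2$ lie in $\G(R)$, with duals $\m_2$ and $\m_1$. The exact sequence
$$0\to R\to R/\m_1\oplus R/\m_2\to k\to0$$
gives a G-resolution of $k$, and dualizing it yields $\Ext^1_R(k,R)\cong R/(\m_1\oplus\m_2)=k$.
\end{proof}

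\end{document}
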